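# Distribution-free and Dimension-free Coverage of Quantile Regression without Sample Splitting

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantile regression is a standard way to bound a future response, but with many features it misses its nominal coverage. Existing guarantees for the coverage of a fitted model hold out data, pay a price of order $\sqrt{d/n}$ in the dimension $d$, assume a stable algorithm, or rely on Gaussian asymptotics. We prove that none of these is needed. For every convex model class, convex penalty and distribution with a continuous response, the leave-one-out coverage is within $\sqrt{\log(6n^{3/2}/\delta)/(2n)}$ of the true coverage with probability $1-\delta$. Its large-deviation exponent is that of a fresh test set of size $n$. This yields training-conditionally valid prediction bounds that use every observation for both fitting and calibration. It also shows that the worst-case coverage error of ordinary quantile regression is $d/n+n^{-1/2}$, up to a logarithm in the second term. These results can be read as a smoothing effect of random noise on a non-smooth loss, which we show to persist at the estimator itself. In contrast, full conformal quantile regression can fail to be training-conditionally valid in the same generality.

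## 1 Introduction

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be i.i.d. observations from an unknown distribution $P$, with real responses $Y_i$. For $\tau\in(0,1)$, quantile regression (Koenker and Bassett, 1978) computes
$$
\hat q\in\arg\min_{q}\ \sum_{i=1}^n\rho_\tau\big(Y_i-q(X_i)\big)+R(q),\qquad \rho_\tau(r):=\max\{\tau r,(\tau-1)r\},
$$
over a convex class of functions, where $R$ is a convex penalty. The fit is meant to exceed a new response with probability $\tau$. Its *training-conditional miscoverage* is
$$
p:=\mathbb P\big(Y>\hat q(X)\mid Z_1,\dots,Z_n\big).
$$
Overfitting moves $p$ away from $1-\tau$. In a Gaussian linear model with $d$ features, the shift is about $(\tau-1/2)d/n$ when $d/n$ is a small constant (Bai et al., 2021). One therefore has to estimate $p$ and correct the fit.

Four kinds of guarantee are available. The first holds out a calibration set (Vovk, 2012; Romano et al., 2019; Pournaderi, 2026). It needs no model, but accuracy of order $n^{-1/2}$ costs a constant fraction of the data. The second uses uniform convergence (Takeuchi et al., 2006; Jung et al., 2023; Duchi, 2025). The best such bounds are of order $\sqrt{d/n}$ up to logarithms, and are vacuous when $d\asymp n$. The third assumes that the algorithm is stable (Steinberger and Leeb, 2023; Liang and Barber, 2025). Some restriction on the algorithm is unavoidable, since full conformal prediction and the jackknife+ can fail to be training-conditionally valid (Bian and Barber, 2023). The fourth is due to Gibbs, Cherian and Candès (2025b), who tune the regression using its leave-one-out miscoverage
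$$
\hat p:=\frac1n\sum_{i=1}^n\mathbf 1\{Y_i>\hat q^{(-i)}(X_i)\}.
$$
They show that $\hat p$ can be computed from a single fit, and find it accurate on simulated and real data. Their consistency theory is asymptotic, with $d/n$ tending to a constant, and rests on Gaussian comparison inequalities. To our knowledge the following question has remained open: *does $\hat p$ estimate $p$ in finite samples with no assumption on the design, the dimension or the stability of the fit?*

We answer it affirmatively. The answer resembles a finding of Shen, Li, Cai and Xia (2022). In robust low-rank estimation, they observe that random noise smooths the quantile loss, so that its discontinuous sub-gradient obeys the bounds of a smooth function. They prove this by comparing values of the convex objective, without handling the discontinuity directly. Coverage is a question of the same type. Indeed, $1-\tau-p$ is the derivative of the noise-averaged loss along a constant shift of $\hat q$, and $1-\tau-\hat p$ is its non-smooth empirical counterpart. Their argument uses uniform concentration and therefore stops at the statistical radius $\sqrt{d/n}$. We need smoothing inside that radius, at the estimator. Our proof also compares convex values, and combines this with a counting argument.

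There are four results. First, $\hat p$ estimates $p$ at the rate of a holdout set of size $n$, up to a logarithm that disappears if at most $\sqrt n$ observations are discarded at random (Theorem 1). This gives valid calibration without splitting (Theorem 2). Second, the coverage error of uncorrected quantile regression improves from $\sqrt{d/n}$ to $d/n+\sqrt{\log n/n}$, also on subgroups, and the term $d/n$ is necessary (Theorem 3). Third, convexity does not give the same protection to full conformal prediction (Proposition 3). Fourth, in low-rank trace regression the dimension enters the coverage error through the *square* of the statistical radius (Theorem 4).

Section 2 describes the estimators and the calibration algorithm. Section 3 gives the general theory and Section 4 its applications. Section 5 discusses tuning and the limits of the theory, and Section 6 treats low-rank matrices. Proofs are in the Appendix.

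## 2 Convex Losses and Leave-one-out Calibration

Let $\Theta$ be a convex subset of a real vector space, and let $\theta\mapsto q_\theta(x)$ be affine for every $x$. The residual of $z=(x,y)$ is $r_z(\theta):=y-q_\theta(x)$, written $r_i(\theta)$ for the $i$-th observation. For a finite family $S$ of observations, define
$$
\hat\theta_S\in\arg\min_{\theta\in\Theta}f_S(\theta),\qquad f_S(\theta):=R(\theta)+\sum_{i\in S}\rho\big(r_i(\theta)\big).\tag{1}
$$
The penalty may depend on $n$, but it is not rescaled when observations are deleted. Examples include:

1. *linear quantile regression*, unpenalized or with a lasso, ridge or nuclear norm penalty;
2. *kernel quantile regression*, with any kernel and an arbitrarily small ridge penalty;
3. the same models with the *Huber, expectile or square loss*.

Write $\hat\theta$ for the fit to all $n$ observations and $\hat\theta^{(-i)}$ for the fit without $Z_i$. For a measurable weight $w$ with values in $[0,1]$, put
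$$
p_>(w):=\int w(z)\mathbf 1\{r_z(\hat\theta)>0\}\,P(dz),\qquad
\hat p_>(w):=\frac1n\sum_{i=1}^n w(Z_i)\mathbf 1\{r_i(\hat\theta^{(-i)})>0\}.
$$
Define $p_\ge(w)$ and $\hat p_\ge(w)$ with weak inequalities, and omit $w$ when $w\equiv1$. We call the response *continuous* if the law of $Y$ given $X$ has no atoms. The strict and weak versions then agree almost surely, and we drop the subscripts.

Let $\mathrm{kl}(a,b)$ be the Kullback–Leibler divergence between Bernoulli laws with means $a$ and $b$, and let $\mathrm{kl}_+(a,b):=\mathrm{kl}(a,b)\mathbf 1\{a<b\}$. Algorithm 1 adds a finite-sample certificate to the tuning scheme of Gibbs et al. (2025b).

> **Algorithm 1: Leave-one-out calibration**
>
> **Input:** the data; $m$ programs of the form (1), fixed in advance; $\alpha,\delta\in(0,1)$.
>
> Set $t=\log(6mn^{3/2}/\delta)$. For $j=1,\dots,m$:
> - fit program $j$ to all observations and compute its value $\hat p_j$ of $\hat p_\ge$;
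> - set $U_j=\max\{b\in[0,1]:n\,\mathrm{kl}_+(\hat p_j,b)\le t\}$, and accept $j$ if $U_j\le\alpha$.
>
> **Output:** any accepted fit, or $\hat q\equiv+\infty$ if there is none.

The programs may differ in level, offset, penalty or features. The choice among accepted fits may use the data, for example to minimize the average prediction.

**Computation.** Gibbs et al. (2025b) show how to read the leave-one-out signs of quantile regression from the dual solution of (1). Their shortcut avoids refitting. Our proofs do not depend on it.

## 3 General Leave-one-out Theory

The following assumption is in force throughout. It places no condition on $P$.

**Assumption 1.** The loss $\rho:\mathbb R\to[0,\infty)$ is convex with $\rho(0)=0$, and $R:\Theta\to\mathbb R$ is convex. Ties in (1) are broken by minimizing a fixed strictly convex function $\Omega$. The resulting $\hat\theta_S$ exists for every finite $S$, and $q_{\hat\theta_S}(x)$ is measurable in $(S,x)$.

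Choosing the solution of minimum norm is the usual example. The next lemma is deterministic, and it is the only place where the general theory uses convexity.

**Lemma 1.** *Let $\Gamma$ be a finite family of observations with marks $s_i\in\{-1,0,1\}$. Call $S\subseteq\Gamma$ consistent if*

*(a) $s_i\,r_i(\hat\theta_{S\setminus i})>0$ for every $i\in S$ with $s_i\neq0$;*

*(b) $s_i\,r_i(\hat\theta_S)<0$ for every $i\notin S$.*

*Then $\Gamma$ has at most one consistent subset.*

In words, observations with mark zero always join the sample, and any other joins when its out-of-sample residual has the sign of its mark. These requirements are circular, yet they have at most one solution.

Counting consistent subsets of a Poisson sample gives an exponential inequality. Let $u_+,u_-\ge0$ be bounded measurable functions of $z$. Define $\underline u(z,\theta)$ and $\overline u(z,\theta)$ to equal $u_+(z)$ if $r_z(\theta)>0$ and $u_-(z)$ if $r_z(\theta)<0$. If $r_z(\theta)=0$, let them be the smaller and the larger of these two values, respectively.

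**Proposition 1.** *Let $Z_1,Z_2,\dots$ be i.i.d. from $P$, and let $[k]=\{1,\dots,k\}$. Then*
$$
\sum_{k\ge0}\frac1{k!}\,\mathbb E\Big[\prod_{i=1}^k\underline u\big(Z_i,\hat\theta_{[k]\setminus i}\big)\cdot\exp\Big(-\int\overline u\big(z,\hat\theta_{[k]}\big)P(dz)\Big)\Big]\le1.\tag{2}
$$

For a predictor that ignores the data and has no ties, (2) reads $\sum_k a^ke^{-a}/k!=1$. Proposition 1 says that fitting the predictor cannot increase this sum. Our main theorem follows.

**Theorem 1.** *Let $n\ge2$ and $\delta\in(0,1)$. Each statement below holds with probability at least $1-\delta$.*

*(1) With $t=\log(6n^{3/2}/\delta)$,*
$$
n\,\mathrm{kl}_+(\hat p_\ge,p_>)\le t\quad\text{and}\quad n\,\mathrm{kl}_+(1-\hat p_>,1-p_\ge)\le t.
$$
*For a continuous response, this gives $n\,\mathrm{kl}(\hat p,p)\le t$ and $|\hat p-p|\le\sqrt{t/(2n)}$.*

*(2) Fix a weight $w$ with mean $\mu$. With $t=\log(6\sqrt n/\delta)$,*
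$$
\max\big\{\hat p_>(w)-p_\ge(w),\ p_>(w)-\hat p_\ge(w)\big\}\le2\sqrt{\mu t/n}+t/n.
$$

*(3) Let the response be continuous. Draw $N$ independently and uniformly from $\{n-\lfloor\sqrt n\rfloor,\dots,n\}$, and compute the fit, $p$ and $\hat p$ from the first $N$ observations. Then*
$$
|\hat p-p|\le3\sqrt{\log(11/\delta)/n}.
$$

When $\Theta$ is a single point, the problem is to estimate a Bernoulli mean. Thus the exponent $n\,\mathrm{kl}$ in part (1) cannot be improved, and the rate in part (3) is minimax optimal. Part (1) is rate optimal when $\delta$ is polynomially small in $n$. We do not know whether its $\log n$ can be removed for fixed $\delta$ without randomizing the sample size.

**Comparison with prior works.** The closest finite-sample results are those of Campi and Garatti (2021, 2023). They estimate the violation probability of a compression scheme from the size of its compressed sample, with no dependence on dimension. This covers one-sided hinge losses and support vector methods, where an observation that is strictly covered can be deleted without changing the fit. In quantile regression, covered and uncovered observations both pull on the fit, so no such compression is available. Lemma 1 is what handles the two-sided case.

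Related structures are known elsewhere. Without ties, Lemma 1 says that the leave-one-out signs form a *unique sink orientation* of the cube of subsamples. Such orientations arise in linear complementarity and convex programming (Stickney and Watson, 1978; Szabó and Welzl, 2001; Gärtner and Schurr, 2006). Poisson identities in the spirit of (2) appear for random hulls in Privault (2012) and Last and Molchanov (2025).

## 4 Applications

### 4.1 Calibrated quantile regression

**Theorem 2.** *Let $t$ be as in Algorithm 1, and let $p_j$ be the value of $p_>$ for fit $j$. For every $P$, with probability at least $1-\delta$, the output satisfies*
$$
\mathbb P\big(Y\le\hat q(X)\mid Z_1,\dots,Z_n\big)\ge1-\alpha.
$$
*If the response is continuous, the following also hold on the same event.*

*(1) Every fit with $p_j\le\alpha-\sqrt{2t/n}$ is accepted.*

*(2) Any $\hat\jmath\in\arg\min_j|\hat p_j-\alpha|$ satisfies*
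$$
|p_{\hat\jmath}-\alpha|\le\min_j|\hat p_j-\alpha|+\sqrt{t/(2n)}\le\min_j|p_j-\alpha|+\sqrt{2t/n}.
$$

By part (1), Algorithm 1 nearly matches an oracle that knows the coverage of every full-sample fit. Part (2) covers the level adjustment and the additive adjustment of Gibbs et al. (2025b), run on a grid. The design may be discrete, heavy-tailed or infinite-dimensional, and the model may be misspecified.

### 4.2 Uncorrected quantile regression

Now take $\rho=\rho_\tau$. Call a weight $w(x)\in[0,1]$ *unpenalized* if there is a direction $v$ such that, for all $\theta\in\Theta$ and $s\in\mathbb R$,
$$
\theta+sv\in\Theta,\qquad R(\theta+sv)=R(\theta),\qquad q_{\theta+sv}=q_\theta+sw.
$$
A free intercept makes $w\equiv1$ unpenalized. Let $\nu:=\#\{i:r_i(\hat\theta)=0\}$ be the number of interpolated observations.

**Theorem 3.** *Let the response be continuous, and let $w$ be unpenalized with mean $\mu$. Put $t=\log(8\sqrt n/\delta)$. With probability at least $1-\delta$,*
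$$
\big|p(w)-(1-\tau)\mu\big|\le\frac{\nu+2t}{n}+4\sqrt{\frac{\mu t}n}.
$$
*For a linear model with $d$ features, $\nu\le d$ almost surely. Conversely, for all $\tau$ and $2\le d\le n$, there is a distribution with continuous response for which minimum-norm unpenalized quantile regression, on $d$ features whose span contains the constants, has*
$$
\mathbb E\,|p-(1-\tau)|\ge\frac{d-1}{8n}.
$$

Thus coverage within $\varepsilon$ of $\tau$ requires only $O\big(d/\varepsilon+\varepsilon^{-2}\log\frac1{\varepsilon\delta}\big)$ observations. Uniform convergence asks for order $d/\varepsilon^2$.

The improvement extends to subgroups. Suppose the unpenalized span contains the indicators of $k$ groups, which may overlap. A union bound with $t=\log(8k\sqrt n/\delta)$ gives, for all these groups $G$ at once,
$$
\big|\mathbb P(Y\le\hat q(X)\mid X\in G,Z_1,\dots,Z_n)-\tau\big|\le\frac{d+2t}{nP(G)}+4\sqrt{\frac t{nP(G)}}.
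$$
Compared with Jung et al. (2023) and Duchi (2025), the dimension no longer appears under a root. This agrees with the $\sqrt{d/n}$ lower bounds of Areces et al. (2024), which concern classes containing exponentially many groups.

## 5 Tuning and Limits of the Theory

**Choice of the grid.** The number of programs enters only through $\log m$. A binary search of depth $O(\log n)$ over the level or offset stays within a fixed grid of polynomial size, so it does not change the rate. We make no claim about optimization over a continuum. For a prediction interval, calibrate the upper end for $Y$ and for $-Y$, and add the two miscoverages.

**Stability is not the explanation.** Theorem 1 applies even when one observation changes the coverage by a constant.

**Proposition 2.** *For all $n$ and $\tau$, there is a two-dimensional penalized quantile regression satisfying Assumption 1 with the following property. Each observation is of one of two types with probability $1/2$, and deleting any observation of the first type changes $p_>$ by $1/2$.*

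**Full conformal prediction.** The conformal method of Gibbs et al. (2025a) refits with the test point included. Its prediction set is
$$
C(x)=\big\{y:\ y\le q_{\hat\theta_{(Z_1,\dots,Z_n,(x,y))}}(x)\big\}.
$$
With a free intercept it has marginal coverage at least $\tau$. Convexity does not make this guarantee training-conditional.

**Proposition 3.** *Let $\alpha=1-\tau<1/2$. For all large $n$, there are a distribution and a finite-dimensional quantile regression, with a free intercept and a strongly convex penalty on the other coefficients, such that with probability at least $\alpha/5$,*
$$
\mathbb P\big(Y\notin C(X)\mid Z_1,\dots,Z_n\big)\ge\frac12-\frac1n.
$$

The proof embeds the modular-sum construction of Bian and Barber (2023) in a convex program. The penalty is artificial, and the proposition says nothing against ridge penalties in particular.

## 6 Extension to Low-rank Matrix Estimation

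Theorem 3 reduces the coverage error to the number of interpolated observations. In structured models, the smoothing effect of noise makes this number much smaller than the ambient dimension. Consider the trace regression model
$$
Y=b^*+\langle\mathbf X,\mathbf M^*\rangle+\xi,
$$
where $\mathbf X\in\mathbb R^{d_1\times d_2}$ has i.i.d. $N(0,1)$ entries and is independent of $\xi$. We minimize the quantile loss over $b\in\mathbb R$ and $\mathbf M\in\mathcal K$, where $\mathcal K$ is a compact convex set containing $\mathbf M^*$. Let $\mathcal T$ be the cone generated by $\mathcal K-\mathbf M^*$, and put
$$
D:=1+\mathbb E\Big(\sup_{\mathbf V\in\mathcal T,\ \|\mathbf V\|_{\rm F}\le1}\langle\mathbf X,\mathbf V\rangle\Big)^2 .
$$

**Assumption 2.** We have $\mathbb P(\xi\le0)=\tau$. The noise density $h$ is absolutely continuous, has finite Fisher information $I$, and satisfies $h\ge1/b_0$ on $[-\gamma,\gamma]$.

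No moment of $\xi$ is required, so Cauchy noise is allowed.

**Theorem 4.** *Under Assumption 2, there is a constant $C^*$ depending only on $b_0/\gamma$ and $\gamma^2I$ such that, for $n\ge2$,*
$$
\mathbb E\,|p-(1-\tau)|\le C^*\Big(\frac Dn+\sqrt{\frac{\log n}n}\Big).
$$

Suppose $\mathbf M^*$ has rank $r_0$ and $\mathcal K$ is the nuclear norm ball of radius $\|\mathbf M^*\|_*$. Then $D=O(r_0(d_1+d_2))$ (Chandrasekaran et al., 2012). A bound through the estimation error would give coverage error $\sqrt{D/n}$. Theorem 4 replaces that term by its square.

## References

- Areces, F., Cheng, C., Duchi, J. and Kuditipudi, R. (2024). Two fundamental limits for uncertainty quantification in predictive inference. *COLT*.
- Bai, Y., Mei, S., Wang, H. and Xiong, C. (2021). Understanding the under-coverage bias in uncertainty estimation. *NeurIPS*.
- Bian, M. and Barber, R. F. (2023). Training-conditional coverage for distribution-free predictive inference. *Electron. J. Stat.*
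- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford.
- Campi, M. C. and Garatti, S. (2021). A theory of the risk for optimization with relaxation and its application to support vector machines. *JMLR*.
- Campi, M. C. and Garatti, S. (2023). Compression, generalization and learning. *JMLR*.
- Chandrasekaran, V., Recht, B., Parrilo, P. and Willsky, A. (2012). The convex geometry of linear inverse problems. *Found. Comput. Math.*
- Duchi, J. (2025). A few observations on sample-conditional coverage in conformal prediction. Preprint.
- Gärtner, B. and Schurr, I. (2006). Linear programming and unique sink orientations. *SODA*.
- Gibbs, I., Cherian, J. J. and Candès, E. J. (2025a). Conformal prediction with conditional guarantees. *JRSS B*.
- Gibbs, I., Cherian, J. J. and Candès, E. J. (2025b). Correcting the coverage bias of quantile regression. arXiv:2511.00820.
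- Jung, C., Noarov, G., Ramalingam, R. and Roth, A. (2023). Batch multivalid conformal prediction. *ICLR*.
- Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica*.
- Last, G. and Molchanov, I. (2025). Poisson hulls. *Bernoulli*.
- Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge.
- Li, Y., Liu, Y. and Zhu, J. (2007). Quantile regression in reproducing kernel Hilbert spaces. *JASA*.
- Liang, R. and Barber, R. F. (2025). Algorithmic stability implies training-conditional coverage for distribution-free prediction methods. *Ann. Statist.*
- Pournaderi, M. (2026). Sharp training-conditional coverage for conformal prediction under covariate shift. arXiv:2609.33456.
- Privault, N. (2012). Invariance of Poisson measures under random transformations. *Ann. Inst. H. Poincaré Probab. Statist.*
- Romano, Y., Patterson, E. and Candès, E. J. (2019). Conformalized quantile regression. *NeurIPS*.
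- Shen, Y., Li, J., Cai, J.-F. and Xia, D. (2022). Computationally efficient and statistically optimal robust low-rank matrix and tensor estimation. arXiv:2203.00953.
- Steinberger, L. and Leeb, H. (2023). Conditional predictive inference for stable algorithms. *Ann. Statist.*
- Stickney, A. and Watson, L. (1978). Digraph models of Bard-type algorithms for the linear complementarity problem. *Math. Oper. Res.*
- Szabó, T. and Welzl, E. (2001). Unique sink orientations of cubes. *FOCS*.
- Takeuchi, I., Le, Q., Sears, T. and Smola, A. (2006). Nonparametric quantile estimation. *JMLR*.
- Vovk, V. (2012). Conditional validity of inductive conformal predictors. *ACML*.

## A Proofs of the General Results

### A.1 Proof of Lemma 1

Order $\mathbb R^2$ lexicographically and put $F_S:=(f_S,\Omega)$. This function is convex for that order, and $\hat\theta_S$ is its unique minimizer. Losses are always added to the first coordinate. Write $\ell_i:=\rho\circ r_i$.

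We first show that deleting an observation never reverses the sign of its residual:
$$
r_i(\hat\theta_S)\,r_i(\hat\theta_{S\setminus i})\ge0\qquad\text{for all }i\in S.\tag{3}
$$
Otherwise some $\theta'$ strictly between the two fits has $r_i(\theta')=0$. Then
$$
F_S(\theta')=F_{S\setminus i}(\theta')\le F_{S\setminus i}(\hat\theta_S)\le F_S(\hat\theta_S),
$$
which contradicts uniqueness.

Define the one-sided losses $\tilde\ell_i:=\ell_i\mathbf 1\{s_ir_i\ge0\}$. They are convex, because $\rho$ is convex with minimum value $\rho(0)=0$. Also $0\le\tilde\ell_i\le\ell_i$, and $\tilde\ell_i=\ell_i$ when $s_i=0$. The function
$$
H:=\Big(R+\sum_{i\in\Gamma}\tilde\ell_i,\ \Omega\Big)
$$
has at most one minimizer, and it does not depend on any choice of subset.

Let $S$ be consistent and put $v:=F_S(\hat\theta_S)$. For $J\subseteq S$, let $F^J$ be $F_S$ with $\ell_j$ replaced by $\tilde\ell_j$ for all $j\in J$. We prove by induction on $|J|$ that $F^J\ge v$ on $\Theta$. This is clear for $J=\emptyset$.

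Assume it for $J$, take $i\in S\setminus J$, and suppose that $F^{J\cup\{i\}}(\theta)<v$. Since $F^J(\theta)\ge v$, we must have $s_ir_i(\theta)<0$. In particular $s_i\ne0$. The convex function $G:=F^J-\ell_i$ satisfies $G\le F_{S\setminus i}$, so
$$
G(\theta)=F^{J\cup\{i\}}(\theta)<v,\qquad
G(\hat\theta_{S\setminus i})\le F_{S\setminus i}(\hat\theta_{S\setminus i})\le F_{S\setminus i}(\hat\theta_S)\le v.
$$
By (a), $s_ir_i(\hat\theta_{S\setminus i})>0$. Hence some $\theta'$ strictly between $\theta$ and $\hat\theta_{S\setminus i}$ has $r_i(\theta')=0$. By convexity, $F^J(\theta')=G(\theta')<v$. This contradiction completes the induction.

It follows that $H\ge F^S\ge v$ everywhere. By (b), $H(\hat\theta_S)=F^S(\hat\theta_S)\le v$. So $\hat\theta_S$ is the unique minimizer $\theta^\circ$ of $H$. Finally, (a), (b) and (3) give
$$
S=\{i\in\Gamma:\ s_ir_i(\theta^\circ)\ge0\},
$$
which determines $S$. ∎

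### A.2 Proof of Proposition 1

Put $v_0=\min\{u_+,u_-\}$ and $v_{\pm1}=u_\pm-v_0$. Let $\Gamma$ be a Poisson process of marked observations $(z,s)$ with finite intensity $\Lambda(dz,\{s\})=v_s(z)P(dz)$. The multivariate Mecke formula (Last and Penrose, 2017, Chapter 4) states that, for measurable $g\ge0$,
$$
\mathbb E\sum_{S\subseteq\Gamma,\ |S|=k}g(S,\Gamma\setminus S)=\frac1{k!}\int\mathbb E\,g(S,\Gamma)\,\Lambda^k(dS).
$$
Repeated points count as distinct members of $\Gamma$. Take $g$ to be the indicator of consistency.

The fits do not depend on the marks. Condition (b) asks that the remaining process have no point with $s\,r_z(\hat\theta_S)\ge0$. This has probability
$$
\exp\Big(-\int\big(v_0+v_1\mathbf 1\{r_z(\hat\theta_S)\ge0\}+v_{-1}\mathbf 1\{r_z(\hat\theta_S)\le0\}\big)dP\Big)
=\exp\Big(-\int\overline u(z,\hat\theta_S)\,P(dz)\Big).
$$
For each $i\in S$, summing over the marks allowed by (a) gives the factor
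$$
v_0(z_i)+v_1(z_i)\mathbf 1\{r_i(\hat\theta_{S\setminus i})>0\}+v_{-1}(z_i)\mathbf 1\{r_i(\hat\theta_{S\setminus i})<0\}=\underline u(z_i,\hat\theta_{S\setminus i}).
$$
So the $k$-th term of (2) is the expected number of consistent subsets of size $k$. By Lemma 1, these terms sum to at most one. ∎

### A.3 Proof of Theorem 1

Put $\kappa_n:=n!\,e^n/n^n\le e\sqrt n$.

*Part (1).* Fix $0\le k<n$ and put $a=k/n$. Let $b\in(a,1)$ solve $n\,\mathrm{kl}(a,b)=t$. Take the constants $u_+=na/b$ and $u_-=n(1-a)/(1-b)$, so that $u_+<u_-$. On the event $\{\hat p_\ge=a,\ p_>\ge b\}$,
$$
\prod_{i=1}^n\underline u(Z_i,\hat\theta^{(-i)})=u_+^ku_-^{n-k}=n^ne^t,\qquad
\int\overline u(z,\hat\theta)\,dP=u_+p_>+u_-(1-p_>)\le n.
$$
The $n$-th term of (2) shows that this event has probability at most $\kappa_ne^{-t}$. Summing over $k$ gives
$$
\mathbb P\big(n\,\mathrm{kl}_+(\hat p_\ge,p_>)>t\big)\le en^{3/2}e^{-t}\le\delta/2.
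$$
The second bound follows by applying the first to the residuals $-r_z$ and the loss $r\mapsto\rho(-r)$. Pinsker's inequality gives the last assertion.

*Part (2).* We may assume $\mu>0$. Take $u_+=ne^{\pm\lambda w}$ and $u_-=n$, where $0<\lambda\le1$. Since $e^{\pm\lambda w}-1\le(\pm\lambda+\lambda^2)w$, the $n$-th term of (2) gives
$$
\mathbb E\,e^{n\lambda(\hat p_>(w)-p_\ge(w))}\le\kappa_ne^{n\lambda^2\mu},\qquad
\mathbb E\,e^{n\lambda(p_>(w)-\hat p_\ge(w))}\le\kappa_ne^{n\lambda^2\mu}.
$$
Outside an event of probability $2\kappa_ne^{-t}$, both differences are therefore at most $\lambda\mu+t/(n\lambda)$. Choose $\lambda=\min\{1,\sqrt{t/(n\mu)}\}$.

*Part (3).* Let $\pi_k=e^{-n}n^k/k!$. For $0\le j\le\sqrt n$,
$$
\pi_{n-j}=\pi_n\prod_{i<j}(1-i/n)\ge\frac{\pi_n}2\ge\frac1{2e\sqrt n}.
$$
Hence $\mathbb P(N=k)\le2e\,\pi_k$ for all $k$. Use the whole sum in (2), with $u_+=ne^{\pm\lambda}$ and $u_-=n$, to obtain
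$$
\mathbb E\,e^{\pm\lambda(N\hat p-np)}\le2e\cdot e^{n\lambda^2}\qquad(0<\lambda\le1).
$$
Put $t=\log(11/\delta)$. The claim is trivial if $t>n$. Otherwise $\lambda=\sqrt{t/n}$ gives $|N\hat p-np|\le2\sqrt{nt}$, except with probability $4e\cdot e^{-t}\le\delta$. Finally, $(n-N)\hat p\le\sqrt n\le\sqrt{nt}$. ∎

## B Proofs for the Applications

### B.1 Proof of Theorem 2

Apply Theorem 1(1) to each program with $\delta/m$ in place of $\delta$. With probability at least $1-\delta$, we have $p_j\le U_j$ for all $j$. This proves validity.

For a continuous response, the same event gives $|p_j-\hat p_j|\le\sqrt{t/(2n)}$ for all $j$. Pinsker's inequality gives $U_j\le\hat p_j+\sqrt{t/(2n)}$. Both remaining claims follow from the triangle inequality. ∎

### B.2 Proof of Theorem 3

Put $W=\sum_iw(X_i)$ and $A=\sum_iw(X_i)\mathbf 1\{r_i(\hat\theta)>0\}$. The directional derivatives of the objective at $\hat\theta$ along $v$ and $-v$ are nonnegative. This gives
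$$
A\le(1-\tau)W\le A+\nu.
$$
Almost surely no leave-one-out residual is zero, so (3) gives $A\le n\hat p(w)\le A+\nu$. Therefore $|\hat p(w)-(1-\tau)W/n|\le\nu/n$.

By the proof of Theorem 1(2), $|\hat p(w)-p(w)|\le2\sqrt{\mu t/n}+t/n$ except with probability $2e\sqrt n\,e^{-t}$. The ordinary Chernoff bound gives the same estimate for $|W/n-\mu|$, except with probability $2e^{-t}$. These probabilities sum to at most $\delta$, which proves the upper bound.

In a linear model with $d$ features, the feature vectors of any $d+1$ observations satisfy a nontrivial linear relation. If all are interpolated, their responses satisfy the same relation. Given the covariates, this has probability zero. Hence $\nu\le d$.

For the lower bound, let $X\in\{1,\dots,d\}$ with $\mathbb P(X=j)=1/n$ for $j<d$, and use the cell indicators as features. Let $U$ be uniform on $(0,1)$ and independent of $X$. Compare the models $Y=U$ and $Y=U-1$ on the same sample.

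In a nonempty cell, the sample $\tau$-quantiles of $U$ form an interval $[a,b]$. The minimum-norm fits are $a$ and $b-1$, with coverages $a\le b$. In an empty cell both fits are zero, with coverages $0$ and $1$. The expected coverages of the two models therefore differ by at least
$$
\frac{d-1}n\Big(1-\frac1n\Big)^n\ge\frac{d-1}{4n}.
$$
One of them differs from $\tau$ by at least half this amount. ∎

## C Proofs for Section 5

### C.1 Proof of Proposition 2

Let $\theta=(u,v)$, $q_\theta(x)=\langle x,\theta\rangle$ and $\Omega=\|\theta\|^2$. The first type is $x=(1,0)$, $y=2n$. The second is $x=(0,1/(2n))$, $y=0$. With $v_k=(-1)^k\tau/4$, define
$$
R(u,v)=\max_{0\le k\le n}\big\{\tau(ku-k^2/2)+|v-v_k|\big\}.
$$
The objective is nonnegative and polyhedral, so minimizers exist.

Suppose a sample has $k$ observations of the first type and $l$ of the second, with $k+l\le n$. Keep the $k$-th term of $R$ and use $\rho_\tau(r)\ge\tau r$ to get
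$$
f_S(u,v)\ge\tau(2nk-k^2/2)+|v-v_k|+l\,\rho_\tau\big(-v/(2n)\big).
$$
Equality holds at $(k,v_k)$, because $|v_k-v_j|\le\tau(k-j)^2/2$ for all $j$. The last term is $1/2$-Lipschitz in $v$, so every minimizer has $v=v_k$. The minimum-norm one has $|u|\le k<2n$. Thus $p_>=1/2$ for even $k$, and $p_>=1$ for odd $k$. ∎

### C.2 Proof of Proposition 3

Let $K=\lceil4/\alpha\rceil$. Let $X=(\sigma,u,j)$ be uniform on $\mathcal X=\{\pm1\}\times\mathbb Z_K\times[n^3]$, and let $Y=0$. The model is $q(x)=b+\beta(x)$ with $\beta\in\mathbb R^{\mathcal X}$.

Call a set $S$ of $n+1$ distinct points *balanced* if each class $(\sigma,u)$ contains between $0.9$ and $1.1$ times $(n+1)/(2K)$ of them. For such $S$, put
$$
A(S)=\Big\{x\in S:\ \sigma(x)=1,\ u(x)=\sum_{x'\in S}u(x')\Big\}.
$$
Define $\eta^S\in\mathbb R^{\mathcal X}$ to be $\tau$ on $A(S)$, to be $\alpha/4$ on the other points of $S$ with $\sigma=1$, and to vanish off $S$. On the points of $S$ with $\sigma=-1$, give it the constant value $-c_S$ that makes its entries sum to zero. Balance gives $0<c_S\le0.275\alpha/0.45<\alpha$.

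Define $\beta^S$ to be $-1$ on $A(S)$, zero on $S\setminus A(S)$, and $-L\sigma(x)$ off $S$. If $T\ne S$ is balanced, the points of $T\setminus S$ contribute $-L\sum_{x\in T\setminus S}|\eta^T(x)|$ to $\langle\eta^T,\beta^S-\beta^T\rangle$, and the rest does not depend on $L$. For large $L$, all these inner products are therefore at most $-1$. For small $\varepsilon>0$, the strongly convex penalty
$$
R(\beta)=\max_{T\text{ balanced}}\big\{\langle\eta^T,\beta-\beta^T\rangle+\varepsilon\|\beta-\beta^T\|^2\big\}
$$
then satisfies $R(\beta^S)=0$ for all balanced $S$.

We have $\rho_\tau(r)\ge\eta r$ for $\eta\in[-\alpha,\tau]$, strictly if $r\neq0$ and $\eta$ is interior. Keeping the term $T=S$ in $R$ gives
$$
f_S(b,\beta)\ge\tau|A(S)|+\varepsilon\|\beta-\beta^S\|^2.
$$
The value $\tau|A(S)|$ is attained at $(0,\beta^S)$ and, by strictness, nowhere else. So every point of $A(S)$ has residual $1$ in the fit to $S$.

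With probability $1/K-o(1)\ge\alpha/5$, the training points are distinct, their class counts are within five percent of their means, and their labels $u$ sum to zero. On this event, for large $n$, any new point with $\sigma=1$ outside the training set completes a balanced set $S$ and belongs to $A(S)$. It is therefore not covered. Such points have probability at least $1/2-1/n$. ∎

## D Proof of Theorem 4

We use the contraction inequality (Boucheron et al., 2013, Theorem 11.6). For Rademacher signs $\epsilon_i$, 1-Lipschitz functions $\psi_i$ vanishing at zero, a bounded set $A\subset\mathbb R^n$ and a convex nondecreasing $\Psi$,
$$
\mathbb E\,\Psi\Big(\sup_{a\in A}\sum_i\epsilon_i\psi_i(a_i)\Big)\le\mathbb E\,\Psi\Big(\sup_{a\in A}\sum_i\epsilon_ia_i\Big).
$$
Write $\tilde X_i=(1,\mathbf X_i)$ and $\theta^*=(b^*,\mathbf M^*)$, and let $f$ be the empirical loss. Let $B$ be the intersection of $\mathbb R\times\mathcal T$ with the Euclidean unit ball, and put $|v|_B=\sup_{\Delta\in B}\langle v,\Delta\rangle$. For a large absolute constant $C_0$, set
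$$
D'=D+\log n,\qquad \varrho=C_0b_0\sqrt{D'/n}.
$$
The theorem is trivial if $\varrho>\gamma$, so assume $\varrho\le\gamma$. Since $b_0\ge2\gamma$, this implies $D\le n$.

*Step 1: the statistical radius.* This step follows the second-phase sharpness argument of Shen et al. (2022). For $a\in\mathbb R$,
$$
\mathbb E[\rho_\tau(\xi-a)-\rho_\tau(\xi)]=\int_0^a\big(\mathbb P(\xi\le s)-\tau\big)ds\ge\frac{\min\{|a|,\gamma\}^2}{2b_0}.
$$
The Paley–Zygmund inequality gives $\mathbb P(\langle\tilde X,\Delta\rangle^2\ge\|\Delta\|^2/2)\ge1/12$. Hence, when $\|\Delta\|=\varrho$,
$$
\mathbb E[f(\theta^*+\Delta)-f(\theta^*)]\ge\frac{n\varrho^2}{48b_0}.
$$
Let $V$ be the supremum over $\Delta\in\varrho B$ of this expected increment minus its empirical value. Symmetrization and contraction give, for $s>0$,
$$
\mathbb E\,e^{sV/(2\varrho)}\le\mathbb E\exp\Big(s\Big|\sum_i\epsilon_i\tilde X_i\Big|_B\Big)\le2\exp\big(s\sqrt{nD}+ns^2\big).
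$$
For the last bound, separate the independent terms $\sum_i\epsilon_i$ and $\sum_i\epsilon_i\mathbf X_i$. Apply Hoeffding's lemma to the first and Gaussian concentration to the second.

Thus $V\le C\varrho\sqrt{nD'}$ with probability at least $1-2n^{-2}$. For $C_0$ large, the empirical increment is then positive at every $\Delta\in\varrho B$ of norm $\varrho$. By convexity, the event $\mathcal E=\{\hat\theta-\theta^*\in\varrho B\}$ has probability at least $1-2n^{-2}$.

*Step 2: interpolated observations with small noise.* We count these by Stein's identity, as in the degrees-of-freedom formula of Li et al. (2007). Put $a_i=\langle\tilde X_i,\hat\theta-\theta^*\rangle$, and vary $\xi_i$ with everything else fixed.

Suppose $\xi_i>a_i$, and replace $\xi_i$ by any other value above $a_i$. Near $\hat\theta$ the objective changes by a constant, so the fit is unchanged. The same holds below $a_i$. It follows that $a_i$, as a function of $\xi_i$, is the projection onto a closed interval.

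Let $c$ be the projection onto $[-\gamma,\gamma]$. Then $c(a_i)$ is bounded and Lipschitz in $\xi_i$, with derivative $\mathbf 1\{a_i=\xi_i,\ |\xi_i|<\gamma\}$ almost everywhere. Let $\nu_1$ be the sum of these indicators, and put $\varphi_i=-h'(\xi_i)/h(\xi_i)$. Then $\mathbb E\varphi_i=0$ and $\mathbb E\varphi_i^2=I$. Integration by parts gives
$$
\mathbb E\nu_1=\mathbb E\sum_i\varphi_ic(a_i)\le\mathbb E\sup_{\Delta\in\varrho B}\sum_i\varphi_i\,c(\langle\tilde X_i,\Delta\rangle)+\gamma\,\mathbb E\Big[\mathbf 1_{\mathcal E^c}\sum_i|\varphi_i|\Big].
$$
By symmetrization and contraction, the first term is at most
$$
2\varrho\,\mathbb E\Big|\sum_i\epsilon_i|\varphi_i|\tilde X_i\Big|_B\le4\varrho\sqrt{nID}.
$$
By Cauchy–Schwarz, the second is at most $2\gamma\sqrt I$. Hence $\mathbb E\nu_1\le C^*D'$.

*Step 3: the remaining interpolated observations.* Each of these has $|a_i|=|\xi_i|\ge\gamma$. For a standard Gaussian matrix $G$ with $n$ rows and a subset $A$ of the unit ball, Chevet's inequality states that
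$$
\mathbb E\sup_{v\in A}\|Gv\|\le\sqrt n+\mathbb E\sup_{v\in A}\langle g,v\rangle,
$$
where $g$ is a standard Gaussian vector. The supremum on the left has variance at most one, by the Gaussian Poincaré inequality. Therefore $\mathbb E\sup_{\Delta\in B}\sum_i\langle\tilde X_i,\Delta\rangle^2\le C(n+D)\le2Cn$, and
$$
\mathbb E(\nu-\nu_1)\le2Cn\varrho^2/\gamma^2+n\,\mathbb P(\mathcal E^c)\le C^*D'.
$$

Steps 2 and 3 give $\mathbb E\nu\le C^*(D+\log n)$, after enlarging $C^*$. Theorem 3 with $w\equiv1$ and $\delta=1/n$ completes the proof. ∎
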